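\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mpl}{\mathcal M^+}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Hardy and Copson inequalities in generalized Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Hardy's inequality, and the inequality between a Hardy operator and a Copson operator, for an arbitrary pair of generalized Orlicz spaces on $(0,\infty)$. We assume no doubling, no regularity in the space variable and no relation between the two spaces, and the inner norms may be general lattice quasi-norms. The criterion says that a Muckenhoupt-type condition, written for the modulars divided by $\e\in(0,1)$, may fail only on a set of finite measure in the plane of $\e$ and the height of the function. For powers, this replaces the seven cases of Gogatishvili, Pick and \"Unver by one formula. We apply the results to the two-weight Hardy inequality with measurable variable exponents, and to the oscillation $f^{**}-f^*$ and the maximal operator on Orlicz--Lorentz spaces.
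\end{abstract}

\maketitle

\section{Introduction}

In 1972, Muckenhoupt \cite{Mu} gave a short proof that, for $p=q\ge1$, the inequality
\begin{equation}\label{classical}
\bigg(\int_0^\infty\bigg(\int_0^t f\bigg)^q u(t)\,dt\bigg)^{\frac1q}\le C\bigg(\int_0^\infty f^p v\bigg)^{\frac1p},\qquad f\ge0,
\end{equation}
is governed by a single supremum. The same is true for $1\le p\le q$. For $q<p$ the supremum has to be replaced by an integral, see \cite[Section~1.3]{Ma}.

Spaces defined through the non-increasing rearrangement $f^*$ and its mean $f^{**}(t)=\frac1t\int_0^tf^*$ call for a second operator. If $f^*(t)=\int_t^\infty h$, then $f^{**}(t)-f^*(t)=\frac1t\int_0^tsh(s)\,ds$. Comparing the oscillation $f^{**}-f^*$ with $f^*$ is therefore a case of
\begin{equation}\label{GPU}
\bigg(\int_0^\infty\bigg(\int_0^t f^rv\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}\le C\bigg(\int_0^\infty\bigg(\int_t^\infty f\bigg)^pw(t)\,dt\bigg)^{\frac1p},\qquad 0<r\le1,
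\end{equation}
which also describes embeddings of Copson spaces into Ces\`aro spaces. After the partial results of \cite{CGMP}, Gogatishvili, Pick and \"Unver \cite{GPU} characterized \eqref{GPU} for all exponents, in seven cases. They remark on how hard it has been to find a less technical method. Related later work treats generalized Lorentz spaces \cite{GMPTU} and local Morrey spaces \cite{GSU}.

These results depend on the norms being built from powers. Homogeneity allows one to choose a discretizing sequence from the weight alone and to use it for every $f$. This tool is lost in Orlicz spaces and in Lebesgue spaces with variable exponent, whose norms have the form
\[
\|g\|_\Phi=\inf\bigg\{c>0:\int_0^\infty\Phi\Big(t,\frac{g(t)}c\Big)\,dt\le1\bigg\}.
\]
Here even the analogue of \eqref{classical},
\begin{equation}\label{hardy}
\bigg\|\int_0^tf\bigg\|_\Psi\le C\|f\|_\Phi,
\end{equation}
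has been understood only in part. Muckenhoupt's condition suffices if the two spaces satisfy matching lower and upper estimates \cite{Be}. Cianchi \cite{Ci} treated Young functions with power weights. Bloom and Kerman \cite{BK} characterized modular inequalities under an analogue of the assumption $p\le q$. Lai \cite{La} removed that assumption, with a condition which runs over all partitions of the half-line and all sequences of parameters. The criteria for variable exponents, such as those of \cite{CM,DS,EKM}, assume logarithmic continuity at the endpoints or an order relation between the exponents. We know of no explicit criterion for \eqref{hardy} free of such side conditions.

This paper gives one. Suppose that $\Phi(t,\cdot)$ is convex, with complementary function $\widetilde\Phi(t,\cdot)$. We prove that \eqref{hardy} holds if and only if, for some $c>0$, the set of all $(\e,\lambda)\in(0,1)\times(0,\infty)$ such that
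\begin{equation}\label{headline}
\int_0^x\widetilde\Phi\Big(t,\frac\e\lambda\Big)\,dt>\e\quad\text{and}\quad\int_x^\infty\Psi\Big(t,\frac\lambda c\Big)\,dt>\e\qquad\text{for some }x>0
\end{equation}
has finite measure with respect to $d\e\,d\lambda/\lambda$. For powers, this one condition turns into the supremum if $p\le q$ and into the integral if $q<p$. Our main theorem does the same for \eqref{GPU}, with generalized Orlicz norms outside and general lattice quasi-norms inside.

The method is to discretize the height $\lambda$ of a function and the share $\e$ of the modular spent on reaching it. For \eqref{hardy}, different heights can be optimized independently. For \eqref{GPU} they compete for the level sets of the Copson operator, and the main step is to show that a fixed proportion of them can be realized at once. Several ingredients have precedents. Decomposition by level sets is standard since \cite{Ma,Sa84}. Norms with a parameter $\e$ appear in \cite{BK,La}, and integrable error terms appear in the embedding theorem for generalized Orlicz spaces \cite[\S8]{Mus} and in \cite{Di}. The two conditions of Theorem~\ref{T:main} correspond to the two discrete inequalities of \cite[Section~5]{GPU}. The selection argument in its proof is akin to the reduction of weighted to unweighted matchings in \cite{CS}.

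Section~\ref{S:main} contains the main results and Section~\ref{S:app} their applications. Auxiliary facts are gathered in Section~\ref{S:back}, the discretization is set up in Section~\ref{S:disc}, and the main results are proved in Section~\ref{S:proofs}.

We denote by $\Mpl$ the set of measurable functions from $(0,\infty)$ to $[0,\infty]$. A weight is an element of $\Mpl$ which is positive and finite a.e. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on the number $\sigma$ introduced below. We do not look for their best values. We put $0\cdot\infty=0$ and $\sup\emptyset=0$.

\section{Main results}\label{S:main}

\begin{defi}
Let $\sigma\in(0,1]$. A \emph{gauge of type $\sigma$} is a function $\Phi\colon(0,\infty)\times[0,\infty]\to[0,\infty]$, measurable in the first variable and left-continuous in the second, such that $\Phi(t,0)=0$ and
\[
\Phi(t,\theta\lambda)\le\theta^\sigma\Phi(t,\lambda)\qquad\text{for }0<\theta<1.
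\]
For $g\in\Mpl$ and $\e>0$ we put
\[
\varrho_\Phi(g)=\int_0^\infty\Phi(t,g(t))\,dt,\qquad\|g\|_{\Phi,\e}=\inf\{c>0:\varrho_\Phi(g/c)\le\e\},\qquad\|g\|_\Phi=\|g\|_{\Phi,1}.
\]
A \emph{function norm of type $\sigma$} is a positively homogeneous functional $\|\cdot\|_X\colon\Mpl\to[0,\infty]$ which vanishes exactly on null functions, is finite on some weight, and satisfies
\[
\|\max\{f,g\}\|_X^\sigma\le\|f\|_X^\sigma+\|g\|_X^\sigma,\qquad f_n\uparrow f\text{ a.e.}\ \Longrightarrow\ \|f_n\|_X\uparrow\|f\|_X.
\]
\end{defi}

Examples of gauges are $w(t)\varphi(v(t)\lambda)$, with any Young function $\varphi$, and $(v(t)\lambda)^{p(t)}$, with any measurable $p\ge\sigma$. From now on, $\Phi,\Psi$ are gauges and $X,Y$ are function norms, all of type $\sigma$. The Hardy and Copson operators are
\[
H_Yf(t)=\|f\chi_{(0,t)}\|_Y,\qquad H_X^*f(t)=\|f\chi_{(t,\infty)}\|_X.
\]

A Muckenhoupt-type condition has the form $a(x)b(x)\le c$. The next definition measures by how much a family of such conditions fails.

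\begin{defi}
Let $\m$ be the (outer) measure $d\e\,d\lambda/\lambda$ on $(0,1)\times(0,\infty)$. Given functions $a_\e,b_\e\colon(0,\infty)\to[0,\infty]$, $0<\e<1$, we put
\begin{gather*}
E_c(a,b)=\{(\e,\lambda):\ \lambda<a_\e(x)\text{ and }\lambda b_\e(x)>c\text{ for some }x>0\},\\
\D(a,b)=\inf\{c>0:\m(E_c(a,b))\le1\}.
\end{gather*}
\end{defi}

We write
\[
U_\e(x)=\|\chi_{(x,\infty)}\|_{\Psi,\e},\qquad A_\e(x)=\frac1{\|\chi_{(0,x)}\|_{\Phi,\e}}.
\]
Whenever $A$ occurs, we assume that $0<\|\chi_{(0,x)}\|_\Phi<\infty$ for every $x\in(0,\infty)$. In \eqref{GPU} this means $0<\int_0^xw<\infty$. In each theorem, $C\in[0,\infty]$ is the best constant for which the inequality holds for all $f\in\Mpl$.

\begin{thm}\label{T:hardy}
{\rm(i)} The best constant in $\|H_Yf\|_\Psi\le C\|f\|_\Phi$ satisfies $C\approx\D(V,U)$, where
\[
V_\e(x)=\sup\{\|f\chi_{(0,x)}\|_Y:\varrho_\Phi(f)\le\e\}.
\]

{\rm(ii)} The best constant in $\|f\|_\Psi\le C\|H_X^*f\|_\Phi$ satisfies $C\approx\D(A,B^0)$, where
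\[
B^0_\e(x)=\sup\{\|f\chi_{(0,x)}\|_{\Psi,\e}:\|f\|_X\le1\}.
\]
\end{thm}

No operator appears in $V$ or $B^0$. If $Y=L^1$ and $\Phi$ is of type $1$, then $V_\e(x)\approx\e\|\chi_{(0,x)}\|_{\widetilde\Phi,\e}$ by Lemma~\ref{L:dual}. Together with Lemma~\ref{L:D}, this gives the criterion \eqref{headline}.

Our main result is the following.

\begin{thm}\label{T:main}
The best constant in
\begin{equation}\label{main}
\|H_Yf\|_\Psi\le C\|H_X^*f\|_\Phi
\end{equation}
satisfies $C\approx\D(A,B)+\D(Z,U)$, where
\begin{align*}
B_\e(x)&=\sup\{\|\chi_{(0,x)}H_Yf\|_{\Psi,\e}:\|f\|_X\le1\},\\
Z_\e(x)&=\sup\{\|f\chi_{(0,z_\e(x))}\|_Y:\varrho_\Phi(H_X^*f)\le\e\},\\
z_\e(x)&=\sup\{y>0:A_\e(y)\ge2^{1/\sigma}A_\e(x)\}.
\end{align*}
\end{thm}

\begin{rem}\label{R:explicit}
If $X$ and $Y$ are themselves given by gauges, then $B$ and $Z$ are computed by the two parts of Theorem~\ref{T:hardy}. For instance, take the inner norms of \eqref{GPU}, that is, $X=L^1$ and $\|f\|_Y=(\int f^rv)^{1/r}$ with $\sigma\le r\le1$. Let $\omega(y)$ be $(\int_0^yv^{1/(1-r)})^{(1-r)/r}$ if $r<1$, and the essential supremum of $v$ on $(0,y)$ if $r=1$. Then
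\begin{equation}\label{explicit}
B_\e(x)\approx\D\big(\eta\,\omega(y),\ \|\chi_{(y,x)}\|_{\Psi,\e\eta}\big),\qquad
Z_\e(x)\approx\D\big(A_{\e\eta}(y),\ \eta^{-\frac1r}\omega(\min\{y,z_\e(x)\})\big),
\end{equation}
where $\D$ is formed in the variables $(\eta,y)$ in place of $(\e,x)$.

For $\Phi=w\lambda^p$ and $\Psi=u\lambda^q$, Lemma~\ref{L:D}(iii) turns each $\D$ into a supremum or an integral. The choice depends on whether $1\le q$ for $B$, on whether $p\le r$ for $Z$, and on whether $p\le q$ for the two terms of Theorem~\ref{T:main}. Seven of the eight combinations can occur, and they are the seven cases of \cite[Theorem~2.1]{GPU}.
\end{rem}

The method also handles the kernels of Oinarov \cite{Oi}, which include $(t-s)^\alpha$ with $\alpha\ge0$, and hence Hardy inequalities of higher order.

\begin{thm}\label{T:kernel}
Let $\sigma=1$. Let $\K(t,s)\in[0,\infty)$, $0<s\le t$, be non-decreasing in $t$ and non-increasing in $s$, and let $\K(t,s)\le D(\K(t,y)+\K(y,s))$ for $s\le y\le t$, where $D\ge1$. Put $H_\K f(t)=\int_0^t\K(t,s)f(s)\,ds$. Then the best constant in $\|H_\K f\|_\Psi\le C\|f\|_\Phi$ satisfies
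\[
C\approx\D\big(\e\|\K(x,\cdot)\chi_{(0,x)}\|_{\widetilde\Phi,\e},\ \|\chi_{(x,\infty)}\|_{\Psi,\e}\big)+\D\big(\e\|\chi_{(0,x)}\|_{\widetilde\Phi,\e},\ \|\K(\cdot,x)\chi_{(x,\infty)}\|_{\Psi,\e}\big),
\]
with constants depending only on $D$.
\end{thm}

\section{Variable exponents and embeddings between Orlicz--Lorentz spaces}\label{S:app}

We write $\|\cdot\|_{p(\cdot)}$ for the norm given by the gauge $\lambda^{p(t)}$, and $p'=p/(p-1)$.

\begin{thm}\label{T:variable}
{\rm(i)} Let $u,v$ be weights and let $p,q$ be finite measurable functions with $p>1$ and $q\ge\sigma$. The inequality $\|u(t)\int_0^tf\|_{q(\cdot)}\le C\|vf\|_{p(\cdot)}$ holds with a finite $C$ if and only if, for some $c>0$, the set of all $(\e,\lambda)$ such that
\begin{equation}\label{var}
\int_0^x\Big(\frac{\e}{\lambda v(t)}\Big)^{p'(t)}dt>\e\quad\text{and}\quad\int_x^\infty\Big(\frac{\lambda u(t)}c\Big)^{q(t)}dt>\e\qquad\text{for some }x>0
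\end{equation}
has finite $\m$-measure.

{\rm(ii)} Let $p\colon(0,1)\to[p_0,\infty)$ be measurable, where $p_0>1$. The operator $f\mapsto\frac1t\int_0^tf$ is bounded on $L^{p(\cdot)}(0,1)$ if and only if
\begin{equation}\label{muck}
M=\sup_{0<x<1}\|\chi_{(0,x)}\|_{p'(\cdot)}\,\|t^{-1}\chi_{(x,1)}(t)\|_{p(\cdot)}<\infty.
\end{equation}
\end{thm}

\begin{proof}
(i) For $\Phi=(v\lambda)^p$ we have $(\tau/(2v))^{p'}\le\widetilde\Phi(t,\tau)\le(\tau/v)^{p'}$. Apply Theorem~\ref{T:hardy}(i) and Lemmas~\ref{L:D} and~\ref{L:dual}.

(ii) Necessity follows by testing on functions supported in $(0,x)$ and using Lemma~\ref{L:dual}. For sufficiency we use (i) with $v=1$, $u=t^{-1}\chi_{(0,1)}$, $q=p$ (extended by $2$) and $c=\max\{2M,8p_0'\}$. Let \eqref{var} hold, so that $x<1$. It is enough to show that $\e^2<\lambda<2$, because this region has finite measure.

The first integrand in \eqref{var} has an integrable minorant with integral greater than $\e$. Let $s\ge p_0$ be a median of $p$ with respect to this minorant. Then each of the sets $\{p\le s\}$ and $\{p\ge s\}$ contributes more than $\e/2$ to the first integral. Since $p'\ge s'$ on the former set,
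\[
\|\chi_{(0,x)}\|_{p'(\cdot)}>\frac\lambda\e\Big(\frac\e2\Big)^{1/s'}.
\]
If $\{p\ge s\}$ contributed more than $\e/2$ to the second integral, we would likewise get $\|t^{-1}\chi_{(x,1)}\|_{p(\cdot)}>(c/\lambda)(\e/2)^{1/s}$, and hence $M>c/2$, which is false. So $\{p\le s\}$ contributes more than $\e/2$ to it. Using $\{p\ge s\}$ in the first integral and $\{p\le s\}$ in the second, we obtain
\begin{equation}\label{two}
\frac\e2<x\max\Big\{\frac\e\lambda,\Big(\frac\e\lambda\Big)^{s'}\Big\},\qquad
\frac\e2<\frac\lambda c\log\frac1x+\Big(\frac\lambda c\Big)^s\frac{x^{1-s}}{s-1}.
\end{equation}
The first inequality gives $\lambda<2$. Suppose that $\lambda\le\e^2$. Then it also gives $\lambda^s<(2x)^{s-1}\e$, so the last term in \eqref{two} is at most $\e/(c(s-1))\le\e/4$. Moreover $x>\lambda^{s'}/2$, whence
\[
\frac\lambda c\log\frac1x\le\frac{p_0'}c\,\lambda\log\frac2\lambda\le\frac{2p_0'}c\sqrt\lambda\le\frac\e4.
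\]
This contradicts the second inequality in \eqref{two}.
\end{proof}

\begin{rem}
Part (ii) is a counterpart of Kopaliani's theorem on the maximal operator \cite{Ko}. It fails on the half-line. Let $p=3$ on $\bigcup_{k\ge1}(16^k,16^k+8^k)$ and $p=2$ elsewhere. Then $\|\chi_{(0,x)}\|_{p'(\cdot)}\lesssim x^{1/2}$ and $\|t^{-1}\chi_{(x,\infty)}\|_{p(\cdot)}\lesssim x^{-1/2}$, so the analogue of \eqref{muck} holds. However, \eqref{var} is satisfied with $x=2\cdot16^k$ whenever $2c\,\e^{1/2}<4^{-k}\lambda<\e^{1/3}$. These pairs form a set of infinite measure for every $c$.
\end{rem}

Next, put
\[
\|f\|_{\Lambda^\Phi}=\|f^*\|_\Phi,\qquad\|f\|_{\Gamma^\Phi}=\|f^{**}\|_\Phi,\qquad\|f\|_{S^\Phi}=\|f^{**}-f^*\|_\Phi.
\]
The spaces $\Lambda^\Phi$ include the classical Lorentz, Orlicz and Orlicz--Lorentz spaces.

\begin{thm}\label{T:lorentz}
{\rm(i)} The norm of the embedding $\Lambda^\Phi\hookrightarrow\Lambda^\Psi$ is equivalent to $D_1=\D(A_\e(x),\|\chi_{(0,x)}\|_{\Psi,\e})$.

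{\rm(ii)} The norm of the embedding $\Lambda^\Phi\hookrightarrow S^\Psi$, restricted to functions with $f^*(\infty)=0$, is equivalent to $D_2=\D(A,B)+\D(Z,U)$. Here $\Psi(t,\lambda)$ is replaced by $\Psi(t,\lambda/t)$, and $B,Z$ are given by \eqref{explicit} with $r=1$ and $\omega(y)=y$.

{\rm(iii)} The norm of the embedding $\Lambda^\Phi\hookrightarrow\Gamma^\Psi$ is equivalent to $D_1+D_2$. In particular, the Hardy--Littlewood maximal operator is bounded from $\Lambda^\Phi(\mathbb R^n)$ to $\Lambda^\Psi(\mathbb R^n)$ if and only if $D_1+D_2<\infty$.
\end{thm}

\begin{proof}
(i) Apply Theorem~\ref{T:hardy}(ii) with $X=L^\infty$. In this case $H_X^*f$ is the least non-increasing a.e.\ majorant of $f$.

(ii) If $\|f^*\|_\Phi<\infty$, then $f^*$ is finite, so $f^*(t)=\nu((t,\infty))$ for a measure $\nu$, and $t(f^{**}(t)-f^*(t))=\int_{(0,t]}y\,d\nu(y)$. For $d\nu=h\,dy$ the embedding is \eqref{main} with $X=L^1$ and $Y=L^1(y\,dy)$. For a general $\nu$, take $h(s)=\int_{(s,2s)}2y^{-1}d\nu(y)$. Then $\int_t^\infty h\le f^*(t)$ and $\int_0^tsh(s)\,ds\ge\frac12\int_{(0,t]}y\,d\nu(y)$. So the two best constants differ at most by the factor $2$, and Theorem~\ref{T:main} applies.

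(iii) We have $f^{**}\approx\max\{f^*,f^{**}-f^*\}$, and monotone convergence removes the restriction $f^*(\infty)=0$. Finally, the rearrangement of the maximal function of $f$ is equivalent to $f^{**}$, with constants depending on $n$ \cite[Chapter~3, Theorem~3.8]{BS}.
\end{proof}

For powers, (ii) is the problem solved in \cite{CGMP,GPU}, and (iii) is the problem studied by Ari\~no and Muckenhoupt \cite{AM} and by Sawyer \cite{Sa90}. Part (i) extends comparison theorems of Montgomery-Smith \cite{MS}. Embeddings whose domain is $\Gamma^\Phi$ are not treated here.

\section{Background material}\label{S:back}

By left continuity and monotone convergence, for $0<c<\infty$,
\begin{equation}\label{unit}
\|g\|_{\Phi,\e}\le c\quad\Longleftrightarrow\quad\varrho_\Phi(g/c)\le\e,
\end{equation}
and $g_n\uparrow g$ implies $\|g_n\|_{\Phi,\e}\uparrow\|g\|_{\Phi,\e}$. We use \eqref{unit} without further mention. The function $A_\e$ is positive, finite, non-increasing and left-continuous, and
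\begin{equation}\label{GA}
G\le A_\e\qquad\text{if $G$ is non-increasing and }\varrho_\Phi(G)\le\e.
\end{equation}
For every interval $I$, monotone convergence gives
\begin{equation}\label{interval}
\|f\chi_I\|_X\le\sup_{t\in I}H_X^*f(t).
\end{equation}
Every $f\in\Mpl$ is the increasing limit of functions with finite norms in $X$ and $Y$. We refer to this as truncation.

The sets $E_c$ in the theorems are Borel sets. Indeed, by monotonicity and one-sided continuity, the point $x$ in their definition can be moved to a rational one: to the right if the second family is $U$, and to the left otherwise. For fixed $x$, each quantity is built from countably many monotone functions of $\e$.

\begin{lem}\label{L:D}
{\rm(i)} If $a\le Ka'$ and $b\le K'b'$, then $\D(a,b)\le KK'\D(a',b')$.

{\rm(ii)} If $E_c(a,b)$ is a Borel set of finite measure for some $c$, then $\D(a,b)<\infty$.

{\rm(iii)} Let $a_\e=\e^{1/p}a_1$, $b_\e=\e^{-1/q}b_1$ and $\beta(\lambda)=\lambda\sup\{b_1(x):a_1(x)>\lambda\}$. Then, with constants depending on $p$ and $q$,
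\[
\D(a,b)\approx\sup_xa_1(x)b_1(x)\quad\text{if }p\le q,\qquad
\D(a,b)\approx\bigg(\int_0^\infty\beta(\lambda)^s\frac{d\lambda}\lambda\bigg)^{\frac1s}\quad\text{if }\frac1s=\frac1q-\frac1p>0.
\]
\end{lem}

\begin{proof}
(i) The map $(\e,\lambda)\mapsto(\e,\lambda/K)$ preserves $\m$ and sends $E_{KK'c}(a,b)$ into $E_c(a',b')$.

(ii) Let $\ell(\e)$ be the $d\lambda/\lambda$-measure of the section of $E_c$ at $\e$, and let $K>1$. If $(\e,\lambda)\in E_{Kc}$, then this section contains $(\lambda/K,\lambda)$. Hence $\m(E_{Kc})\le\int_{\{\ell\ge\log K\}}\ell\,d\e$, which tends to $0$ as $K\to\infty$.

(iii) Substituting $\e^{1/p}\lambda$ for $\lambda$ preserves $\m$ and turns $E_c$ into $\{\e^{1/p-1/q}\beta(\lambda)>c\}$. Since $\beta(\lambda)/\lambda$ is non-increasing, $\m(E_c)\le1$ forces $\sup a_1b_1=\sup\beta\lesssim c$. If $p\le q$, the set is empty for $c\ge\sup\beta$. If $q<p$, its measure is $\int_0^\infty\min\{1,(\beta/c)^s\}\,d\lambda/\lambda$.
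\end{proof}

The next lemma is the usual duality for Orlicz norms. We prove it in the generality needed here.

\begin{lem}\label{L:dual}
Let $\Phi$ be of type $1$ and $\widetilde\Phi(t,\tau)=\sup_{0\le\lambda<\infty}(\tau\lambda-\Phi(t,\lambda))$. For $g\in\Mpl$ and $\e>0$,
\[
\e\|g\|_{\widetilde\Phi,\e}\le\sup\bigg\{\int_0^\infty fg:\varrho_\Phi(f)\le\e\bigg\}\le2\e\|g\|_{\widetilde\Phi,\e}.
\]
\end{lem}

\begin{proof}
The upper bound is Young's inequality. For the lower bound we may assume that $g$ is bounded and has bounded support. Let $0<c<\|g\|_{\widetilde\Phi,\e}$. The supremum defining $\widetilde\Phi$ can be taken over rational $\lambda$. By monotone convergence there is thus a simple function $f$ with $\Phi(t,f)\le fg/c$ and $\int fg/c>\e+\varrho_\Phi(f)$. The function $f_0=\e f/(\e+\varrho_\Phi(f))$ satisfies $\varrho_\Phi(f_0)\le\e$ and $\int f_0g>\e c$.
\end{proof}

We now reduce Theorems~\ref{T:hardy} and~\ref{T:main} to type $1$. Replace $\Phi(t,\lambda)$ by $\Phi(t,\lambda^{1/\sigma})$ and $\|f\|_X$ by $\|f^{1/\sigma}\|_X^\sigma$, and do the same with $\Psi$ and $Y$. The best constants and all the families are raised to the power $\sigma$. The set $E_c$ is mapped by $\lambda\mapsto\lambda^\sigma$ onto the new set $E_{c^\sigma}$, and its measure is multiplied by $\sigma$. So it suffices to prove two statements for type $1$, with absolute constants:
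\begin{itemize}
\item[(S)] if all the sets $E_c$ in the theorem have measure at most $1$, then $C\lesssim c$;
\item[(N)] if one of them has measure greater than $\delta\in(0,1]$, then $C\gtrsim\delta c$.
\end{itemize}
\emph{In the rest of the paper, $\sigma=1$.} For $K\ge1\ge\delta>0$ we then have
\begin{equation}\label{modnorm}
\varrho_\Phi(g)\le K\ \Longrightarrow\ \|g\|_\Phi\le K,\qquad\varrho_\Phi(g)\ge\delta\ \Longrightarrow\ \|g\|_\Phi\ge\delta.
\end{equation}
Moreover, for $g_k\in\Mpl$, measurable sets $O_k$ and $\theta>0$,
\begin{equation}\label{layer}
\varrho_\Phi\big(\sup_kg_k\big)\le\sum_k\varrho_\Phi(g_k),\qquad
\sum_{k\in\mathbb Z}\varrho_\Phi(\theta2^k\chi_{O_k})\le2\varrho_\Phi\big(\sup_k\theta2^k\chi_{O_k}\big).
\end{equation}
Both inequalities hold for the integrands, the second by summing a geometric series.

\section{Discretization}\label{S:disc}

The first lemma is used for (N), the second for (S).

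\begin{lem}\label{L:sample}
Let $E$ be a Borel set with $\m(E)>\delta$, where $\delta\in(0,1]$. There are $\theta>0$ and points $(\e_k,\lambda_k)\in E$, indexed by a finite set of integers, such that $\lambda_k=\theta2^k$, all ratios $\e_k/\e_l$ are integer powers of $2$, and
\[
\delta\le S:=\sum_k\e_k\le2.
\]
\end{lem}

\begin{proof}
We have
\[
\m(E)=\int_{1/2}^1\int_1^2\sum_{k\in\mathbb Z}\sum_{i\ge0}s2^{-i}\chi_E(s2^{-i},\theta2^k)\,\frac{d\theta}\theta\frac{ds}s.
\]
As $(\log2)^2<1/2$, the double sum exceeds $2\delta$ for some $s$ and $\theta$. For each $k$ keep only the largest term. What remains exceeds $\delta$. Each term is at most $1$, so a minimal finite subfamily with sum greater than $\delta$ has sum at most $2$.
\end{proof}

\begin{lem}\label{L:pack}
Let $E_c(a,b)$ be a Borel set of measure at most $1$. For $\mu>0$ put
\[
T(\mu)=\{\e\in(0,1):\ \mu\le a_\e(x)\text{ and }\mu b_\e(x)\ge2^8c\text{ for some }x>0\}.
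\]
Then, with $|\cdot|$ denoting outer Lebesgue measure,
\[
\Big|\bigcup_{\mu>0}T(\mu)\Big|\le\frac15,\qquad\text{and}\qquad\sum_i|T(\mu_i)|\le2\quad\text{if }\mu_{i+1}\ge2\mu_i\text{ for all }i.
\]
\end{lem}

\begin{proof}
The set $T(\mu)\times(2^{-8}\mu,\mu)$ lies in $E_c$, and the interval has $d\lambda/\lambda$-measure $8\log2>5$. No point lies in more than eight of the intervals $(2^{-8}\mu_i,\mu_i)$. Both claims follow from Tonelli's theorem.
\end{proof}

\begin{defi}
Let $F\colon(0,\infty)\to[0,\infty)$ be non-decreasing and let $\kappa\ge2$. A \emph{$\kappa$-chain} for $F$ is a sequence $0=t_0<t_1<\dots<t_N<t_{N+1}=\infty$ such that the numbers $\mu_i=F(t_i)$, $1\le i\le N$, are positive and satisfy $\mu_{i+1}\ge\kappa\mu_i$. A \emph{chain} is a $2$-chain.
\end{defi}

\begin{lem}\label{L:chain}
{\rm(i)} For every finite $P\subset(0,\infty)$ there is a $\kappa$-chain with $t_1,\dots,t_N\in P$ and the following property. Each $x\in P$ with $F(x)>0$ lies in $[t_i,t_{i+1})$ for some $i\ge1$, and then $F(x)<\kappa\mu_i$.

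{\rm(ii)} For every $L>0$, taking the supremum over all $\kappa$-chains,
\[
\varrho_\Psi\Big(\frac F{\kappa L}\Big)\le\sup\sum_{i=1}^N\gamma_i,\qquad\text{where}\quad\gamma_i=\int_{t_i}^{t_{i+1}}\Psi\Big(t,\frac{\mu_i}L\Big)\,dt.
\]

{\rm(iii)} Let $F=\max_lH_Yf_l$ for finitely many $f_l$. For every chain and $1\le i\le N$ there is $l$ such that $g_i=f_l\chi_{(t_{i-1},t_i)}$ satisfies $\|g_i\|_Y\ge\mu_i/2$.
\end{lem}

\begin{proof}
(i) Let $t_1$ be the first point of $P$ at which $F>0$, and $t_{i+1}$ the first at which $F\ge\kappa\mu_i$.

(ii) Let finite sets $P_n$ increase to a dense set. The functions $F_n(t)=\sup\{F(x):x\in P_n,\ x\le t\}$ increase to $F$ a.e. For the chain given by (i), $F_n$ vanishes on $(0,t_1)$ and is at most $\kappa\mu_i$ on $[t_i,t_{i+1})$.

(iii) Choose $l$ with $H_Yf_l(t_i)=\mu_i$. Then $\|g_1\|_Y=\mu_1$, and $\|g_i\|_Y\ge\mu_i-\mu_{i-1}$ for $i\ge2$.
\end{proof}

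For a bounded non-increasing $G\ge0$ and $j\in\mathbb Z$, we use the intervals
\begin{equation}\label{blocks}
O_j=\{G>2^j\},\qquad I_j=\{2^j<G\le2^{j+1}\}.
\end{equation}
In the next two lemmas, either $R$ is the identity and $B^R=B^0$, or $R=H_Y$ and $B^R=B$. In both cases $R$ is monotone and homogeneous, and the values of $Rf$ on $(0,y)$ depend only on $f\chi_{(0,y)}$.

\begin{lem}\label{L:localS}
Let $\m(E_c(A,B^R))\le1$, and let $T_1(\mu)$ be the corresponding sets of Lemma~\ref{L:pack}. Let $\varrho_\Phi(G)\le1/8$ and put $e_j=\varrho_\Phi(2^j\chi_{O_j})$. Then $\sum_je_j\le1/4$, and
\[
\int_{O_j}\Psi\Big(t,\frac{Rh(t)}{2^9c}\Big)\,dt\le e_j+|T_1(2^j)|\qquad\text{whenever }\|h\|_X\le2^{j+1}.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{layer}. Denote the integral by $\gamma$, and let $e_j<\e<\min\{\gamma,1\}$. For some $x\in O_j$ the integral over $(0,x)$ already exceeds $\e$. Then $2^j\le A_\e(x)$ and $2^{j+1}B^R_\e(x)>2^9c$, so $\e\in T_1(2^j)$. Hence $\min\{\gamma,1\}\le e_j+|T_1(2^j)|$. The right-hand side is less than $1$, and the claim follows.
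\end{proof}

\begin{lem}\label{L:localN}
If $\m(E_c(A,B^R))>\delta$, where $\delta\in(0,1]$, then there is $f$ with $\|H_X^*f\|_\Phi\le4$ and $\|Rf\|_\Psi\ge\delta c/2$.
\end{lem}

\begin{proof}
Take $(\e_k,\lambda_k)$ from Lemma~\ref{L:sample}. There are $y_k$ and $f_k$ such that
\[
\varrho_\Phi(\lambda_k\chi_{(0,y_k)})\le\e_k,\qquad\|f_k\|_X\le\lambda_k,\qquad\int_0^{y_k}\Psi(t,Rf_k/c)\,dt>\e_k.
\]
Put $G=\max_k\lambda_k\chi_{(0,y_k)}$, so that $\varrho_\Phi(G)\le S\le2$. For $j$ in the index set, put $J_j=\{G=\lambda_j\}\subset(0,y_j)$ and
\[
\gamma_j=\max_{k\le j}\int_{J_j}\Psi(t,2^{j-k}Rf_k/c)\,dt.
\]
Let $h_j=2^{j-k}f_k\chi_{(0,y_j)}$ for a maximizing $k$, and let $f=\max_jh_j$. Since $\|h_j\|_X\le\lambda_j$, we have $H_X^*f\le\sum_j\lambda_j\chi_{(0,y_j)}\le2G$. The sets $J_j$ are disjoint, so $\varrho_\Psi(Rf/c)\ge\sum_j\gamma_j$. Those with $j\ge k$ cover $(0,y_k)$, so $\e_k\le\sum_{j\ge k}2^{k-j}\gamma_j$. Summing over $k$ gives $\delta\le2\sum_j\gamma_j$. Now apply \eqref{modnorm}.
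\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:hardy}]
(i) To prove (N), take $(\e_k,\lambda_k)\in E_c(V,U)$ from Lemma~\ref{L:sample}. There are $x_k$ and $f_k$ with
\[
\varrho_\Phi(f_k)\le\e_k,\qquad H_Yf_k(x_k)>\lambda_k,\qquad\varrho_\Psi(\lambda_k\chi_{(x_k,\infty)}/c)>\e_k.
\]
For $f=\max_kf_k$ we have $H_Yf\ge\max_k\lambda_k\chi_{(x_k,\infty)}$. By \eqref{layer}, $\varrho_\Phi(f)\le2$ and $\varrho_\Psi(H_Yf/c)\ge\delta/2$. Hence $C\ge\delta c/4$ by \eqref{modnorm}.

To prove (S), let $\varrho_\Phi(f)\le1/2$. By truncation we may assume that $\|f\|_Y<\infty$. Take a chain for $H_Yf$, define $\gamma_i$ as in Lemma~\ref{L:chain} with $L=2^9c$, and put $e_i=\varrho_\Phi(f\chi_{(t_{i-1},t_i)})$. If $e_i<\e<\min\{\gamma_i,1\}$, then $V_\e(t_i)\ge\mu_i/2$ by Lemma~\ref{L:chain}(iii), and $U_\e(t_i)>L/\mu_i$. Thus $\e\in T(\mu_i/2)$. By Lemma~\ref{L:pack},
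\begin{equation}\label{basic}
\min\{\gamma_i,1\}\le e_i+|T(\mu_i/2)|<1,
\end{equation}
and therefore $\sum_i\gamma_i\le3$. Lemma~\ref{L:chain}(ii) and \eqref{modnorm} give $\|H_Yf\|_\Psi\le6L$. This applies whenever $\|f\|_\Phi\le1/2$, so $C\le12L$.

(ii) Statement (N) is Lemma~\ref{L:localN}. For (S), let $\|f\|_X<\infty$, $G=H_X^*f$ and $\varrho_\Phi(G)\le1/8$. By \eqref{interval}, $\|f\chi_{I_j}\|_X\le2^{j+1}$, and $f=0$ a.e.\ on $\{G=0\}$. Apply Lemma~\ref{L:localS} with $h=f\chi_{I_j}$ and sum over $j$. This gives $\varrho_\Psi(f/(2^9c))\le3$, and so $C\lesssim c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Sufficiency.} Let $T_1$ and $T_2$ be the sets of Lemma~\ref{L:pack} for the pairs $(A,B)$ and $(Z,U)$. Let $f$ have finite norms in $X$ and $Y$, put $G=H_X^*f$, and assume that $\varrho_\Phi(G)\le1/8$. We use \eqref{blocks} and the numbers $e_j$ of Lemma~\ref{L:localS}. Take a chain for $H_Yf$ and define $\gamma_i$ with $L=2^{12}c$. By Lemma~\ref{L:chain}(ii), it suffices to bound $\sum_i\gamma_i$ by an absolute constant. Put $g_i=f\chi_{(t_{i-1},t_i)}$, so that $\|g_i\|_Y\ge\mu_i/2$.

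Call $i$ \emph{inner} if $(t_{i-1},t_{i+1})\subset I_j$ for some $j$, and \emph{outer} otherwise. In the first case $H_Y(f\chi_{I_j})\ge\mu_i/2$ on $(t_i,t_{i+1})$. Lemma~\ref{L:localS} with $h=f\chi_{I_j}$ therefore gives
\[
\sum_{i\text{ inner}}\gamma_i\le\sum_j\big(e_j+|T_1(2^j)|\big)\le3.
\]

Let $\mathcal J_i$ be the set of all $j$ such that $I_j$ meets $(t_{i-1},t_i)$. If $i_0$ and $i_1$ are the first and the last $i$ with $j\in\mathcal J_i$, then every $i$ with $i_0<i<i_1-1$ is inner. So each $j$ belongs to $\mathcal J_i$ for at most three outer $i$. By \eqref{interval}, $H_X^*g_i\le2\sup_{j\in\mathcal J_i}2^j\chi_{O_j}$, and hence
\begin{equation}\label{cost}
\varrho_\Phi\big(H_X^*(g_i/2)\big)\le d_i:=\sum_{j\in\mathcal J_i}e_j\le\frac14.
\end{equation}

Fix an outer $i$ and let $d_i<\e<\min\{\gamma_i/2,1\}$. The integrand of $\gamma_i$ has an integrable minorant with integral greater than $2\e$. So some $x\in(t_i,t_{i+1})$ splits $\gamma_i$ into two parts greater than $\e$. Consequently,
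\begin{equation}\label{split}
\|\chi_{(t_i,x)}\|_{\Psi,\e}>L/\mu_i,\qquad U_\e(x)>L/\mu_i.
\end{equation}
Write $z=z_\e(x)$. If $\|g_i\chi_{(0,z)}\|_Y\ge\mu_i/4$, then $Z_\e(x)\ge\mu_i/8$ by \eqref{cost}, and so $\e\in T_2(\mu_i/8)$ by \eqref{split}.

Otherwise $h=g_i\chi_{(z,\infty)}$ satisfies $\|h\|_Y\ge\mu_i/4$. Let $j$ be the largest index such that $I_j$ contains a point $t\in(t_{i-1},t_i)\cap(z,\infty)$. It exists because $h$ is not a null function. Then $j\in\mathcal J_i$ and $\|h\|_X\le2^{j+1}$. Since $e_j<\e$ and $t>z$, we have $2^j\le A_\e(t)<2A_\e(x)$. By \eqref{split},
\[
2^{j+1}B_\e(x)\ge\frac{\mu_i}4\|\chi_{(t_i,x)}\|_{\Psi,\e}>2^{10}c.
\]
Thus $\e\in T_1(2^{j-1})$. Altogether, by Lemma~\ref{L:pack},
\[
\min\Big\{\frac{\gamma_i}2,1\Big\}\le d_i+|T_2(\mu_i/8)|+\Big|\bigcup_{j\in\mathcal J_i}T_1(2^{j-1})\Big|\le\frac14+\frac25<1.
\]
So the minimum equals $\gamma_i/2$. Summing the first inequality over the outer $i$, we get $\sum_{i\text{ outer}}\gamma_i\le2(\frac34+2+6)$. This proves (S).

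\medskip
\emph{Necessity.} The pair $(A,B)$ is covered by Lemma~\ref{L:localN}. Suppose that $\m(E_c(Z,U))>\delta$, and take $(\e_k,\lambda_k)$ from Lemma~\ref{L:sample}. After truncating and scaling down, we obtain points $y_k<x_k$ and functions $f_k$ which vanish outside $(0,y_k)$, have finite norm in $X$, and satisfy
\begin{equation}\label{tests}
\begin{gathered}
\varrho_\Phi(H_X^*f_k)\le\e_k,\qquad\|f_k\|_Y=\lambda_k,\\
\varrho_\Psi(\lambda_k\chi_{(x_k,\infty)}/c)>\e_k,\qquad A_{\e_k}(y_k)\ge2A_{\e_k}(x_k).
\end{gathered}
\end{equation}
We cannot test on $\max_kf_k$, because many of the $f_k$ may add up inside $H_X^*$. We shall assemble a test function from pieces of them.

\emph{Step 1: a common partition.} Let $2^d\le A_{\e_k}(y_k)<2^{d+1}$ with $d\in\mathbb Z$. Then $A_{\e_k}(x_k)<2^d$. Move $y_k$ to the last point at which $A_{\e_k}\ge2^d$. We still have $y_k<x_k$, and now
\begin{equation}\label{lacunary}
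\text{the distinct points $y_k$ with $\e_k=\e$ have distinct values of }\lfloor\log_2A_\e(y_k)\rfloor.
\end{equation}
The last condition of \eqref{tests} will not be used again. Put
\[
G=\max_k\max\big\{H_X^*f_k,\ A_{\e_k}(y_k)\chi_{(0,y_k]}\big\}.
\]
Then $\varrho_\Phi(G)\le2S\le4$. Define $I_j$ by \eqref{blocks}. By \eqref{interval},
\begin{equation}\label{budget}
\|f_k\chi_{I_j}\|_X\le2^{j+1}\qquad\text{for all $j$ and $k$}.
\end{equation}

\emph{Step 2: localization.} For each value $\e$ among the $\e_k$, apply Lemma~\ref{L:chain}(i),(iii) to $F=\max\{H_Yf_l:\e_l=\e\}$ and $P=\{y_l:\e_l=\e\}$. We get a chain $(t_i)$ and pieces $g_i$, both depending on $\e$. If $\e_k=\e$ and $y_k\in[t_i,t_{i+1})$, then $\lambda_k\le F(y_k)<2\mu_i$. In this case we say that $k$ is \emph{attached} to $t_i$, and put
\[
h_k=\frac{\lambda_k}{2\mu_i}\,g_i.
\]
This function is dominated by one of the $f_l$, vanishes outside $(0,t_i)\subset(0,x_k)$, and satisfies $\|h_k\|_Y\ge\lambda_k/4$. Since $G(t_i)>0$, we can define $j(k)$ by $t_i\in I_{j(k)}$. Let $s_k=\inf I_{j(k)}$. Call $k$ \emph{early} if $\|h_k\chi_{(0,s_k)}\|_Y\ge\lambda_k/8$, and \emph{late} otherwise. For late $k$ we have $\|h_k\chi_{I_{j(k)}}\|_Y\ge\lambda_k/8$.

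\emph{Step 3: early indices.} Apply Lemma~\ref{L:chain}(i),(iii) to $F=\max_lH_Yf_l$, now over all $l$, and to $P=\{s_k:k\text{ early}\}$. Let $f'$ be the maximum of the resulting pieces. No point of $P$ is interior to any $I_j$. So on each $I_j$ the function $f'$ is dominated a.e.\ by a single $f_l$, and $\|f'\chi_{I_j}\|_X\le2^{j+1}$ by \eqref{budget}. For early $k$,
\[
H_Yf'(x_k)\ge H_Yf'(s_k)\ge F(s_k)/4\ge\lambda_k/32.
\]

\emph{Step 4: late indices.} Fix $j$ and consider the late $k$ with $j(k)=j$, if there are any. Let $\bar\e$ be the largest of their $\e_k$. If such a $k$ is attached to the point $t_i$ of its chain, give it the label $(n,m,m')$, where
\begin{itemize}
\item $\e_k=2^{-n}\bar\e$;
\item $m$ is the number of points of this chain in $I_j$ to the left of $t_i$;
\item $m'$ is the number of indices $l>k$ with $\e_l=\e_k$ which are attached to $t_i$.
\end{itemize}
Different indices receive different labels. We claim that
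\begin{equation}\label{amplitude}
\|h_k\chi_{I_j}\|_X\le2^{j+3-m-m'}.
\end{equation}
First, $\lambda_k/(2\mu_i)\le2^{-m'}$, because $\lambda_l<2\mu_i$ for every $l$ counted by $m'$. For $m=0$, the claim now follows from \eqref{budget}. For $m\ge1$, we have $A_{\e_k}(t_{i-m})\le G(t_{i-m})\le2^{j+1}$. Hence \eqref{GA} and \eqref{lacunary} give
\[
\|g_i\|_X\le A_{\e_k}(t_{i-1})\le2^{j+3-m},
\]
which proves \eqref{amplitude}.

We keep the indices with $n\le m+m'$ and discard the others. By \eqref{amplitude},
\[
\sum_{k\text{ kept}}\|h_k\chi_{I_j}\|_X\le2^{j+3}\sum_{m,m'\ge0}(m+m'+1)2^{-m-m'}=96\cdot2^j.
\]
Every index with $n=0$ is kept, so
\[
\sum_{k\text{ discarded}}\e_k\le\bar\e\sum_{n\ge1}\frac{n(n+1)}2\,2^{-n}=4\bar\e\le4\sum_{k\text{ kept}}\e_k.
\]

\emph{Step 5: the test function.} Carry out Step~4 for every $j$. Let $f$ be the maximum of $f'$ and of the functions $h_k\chi_{I_{j(k)}}$ with $k$ kept. Then $\|f\chi_{I_j}\|_X\le98\cdot2^j$ for all $j$, and $f$ vanishes on $\{G=0\}$. Summing a geometric series gives $H_X^*f\le196\,G$, so $\|H_X^*f\|_\Phi\le784$.

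On the other hand, $H_Yf(x_k)\ge\lambda_k/32$ for all early and all kept $k$, and the corresponding $\e_k$ add up to at least $S/5$. By \eqref{layer} and \eqref{tests}, $\varrho_\Psi(32H_Yf/c)\ge\delta/10$. Hence $\|H_Yf\|_\Psi\ge\delta c/320$, which proves (N).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kernel}]
Write $Hf(t)=\int_0^tf$. By Lemmas~\ref{L:dual} and~\ref{L:D}(i), we may work with the pairs $(V^\K,U)$ and $(V,U^\K)$. Here $V^\K_\e(x)$ and $V_\e(x)$ are the suprema of $H_\K f(x)$ and $Hf(x)$ over $\varrho_\Phi(f)\le\e$, and $U^\K_\e(x)=\|\K(\cdot,x)\chi_{(x,\infty)}\|_{\Psi,\e}$.

For the first pair, (N) is proved as in Theorem~\ref{T:hardy}(i), because $H_\K f$ is non-decreasing. For the second, Lemma~\ref{L:sample} gives in the same way an integrable $f$ and points $x_k$ with $\varrho_\Phi(f)\le2$, $Hf(x_k)>\lambda_k$ and $\lambda_kU^\K_{\e_k}(x_k)>c$. The sets $\{\lambda_k/2<Hf<\lambda_k\}\subset(0,x_k)$ are disjoint, and $f$ has integral $\lambda_k/2$ over them. Hence
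\[
2H_\K f(t)\ge\sum_k\lambda_k\K(t,x_k)\chi_{(x_k,\infty)}(t).
\]
A gauge of type $1$ is superadditive in the second variable. Therefore $\varrho_\Psi(2H_\K f/c)\ge\delta$, and (N) follows.

For (S), let $T_1,T_2$ be the sets of Lemma~\ref{L:pack} for the two pairs. Let $f$ be bounded, with compact support in $(0,\infty)$ and $\varrho_\Phi(f)\le1/2$. Take a $2D$-chain for $H_\K f$, let $L=2^{12}Dc$, and put $g_i=f\chi_{(t_{i-1},t_i)}$. Then $\mu_1=H_\K g_1(t_1)$ and, for $i\ge2$,
\[
\mu_i\le H_\K g_i(t_i)+D\K(t_i,t_{i-1})Hf(t_{i-1})+D\mu_{i-1},\qquad D\mu_{i-1}\le\mu_i/2.
\]
As in \eqref{basic}, the indices with $H_\K g_i(t_i)\ge\mu_i/4$ contribute at most $3$ to $\sum_i\gamma_i$.

Let $y_j$ be the first point at which $Hf=2^j$, whenever it exists. For any remaining $i$, choose $j$ with $2^j\le Hf(t_{i-1})<2^{j+1}$. Then $\mu_i\le8D\,2^j\K(t,y_j)$ for $t>t_i$. So these indices contribute at most $\sum_j\gamma_j'$, where
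\[
\gamma_j'=\int_{y_j}^\infty\Psi\big(t,2^{j-9}\K(t,y_j)/c\big)\,dt.
\]
Every $\e$ with $\varrho_\Phi(f\chi_{(y_{j-1},y_j)})<\e<\min\{\gamma'_j,1\}$ lies in $T_2(2^{j-1})$, as one sees on taking $x=y_j$. Arguing as in \eqref{basic} once more, we get $\sum_j\gamma_j'\le3$. Lemma~\ref{L:chain}(ii) and monotone convergence now give $C\lesssim D^2c$.
\end{proof}

\end{document}
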